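\documentclass[a4paper,12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\A{{\mathbf{A}}}
\def\B{{\mathbf{B}}}
\def\D{{\mathbf{D}}}
\def\E{{\mathbf{E}}}
\def\I{{\mathbf{I}}}
\def\K{{\mathbf{K}}}
\def\M{{\mathbf{M}}}
\def\P{{\mathbf{P}}}
\def\Q{{\mathbf{Q}}}
\def\R{{\mathbf{R}}}
\def\bS{{\mathbf{S}}}
\def\T{{\mathbf{T}}}
\def\W{{\mathbf{W}}}
\def\X{{\mathbf{X}}}
\def\Y{{\mathbf{Y}}}
\def\Z{{\mathbf{Z}}}
\def\e{{\mathbf{e}}}
\def\u{{\mathbf{u}}}
\def\v{{\mathbf{v}}}
\def\Sig{{\mathbf{\Sigma}}}
\def\Gam{{\mathbf{\Gamma}}}
\def\Del{{\mathbf{\Delta}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mB}{\mathcal{B}}
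\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A First-Order Method for Bures--Wasserstein Barycenters without Assumptions on Conditioning or Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of the Bures--Wasserstein barycenter of finitely many covariance operators on a separable Hilbert space. Known global rates for first-order methods require finite dimension and lower bounds on the eigenvalues of the inputs, and in infinite dimension even a provably convergent iteration has been missing. We give a parameter-free method whose $t$-th iterate is within a factor $1+1/t$ of the optimal value for all inputs, together with a computable lower bound that certifies this. When the inputs are comparable in the semidefinite order, the same method converges linearly. For matrices with condition number $\kappa$ it needs $O(\sqrt{\kappa}\log(1/\varepsilon))$ iterations, improving on the bound $O(\kappa^{3/2}\log(1/\varepsilon))$. We also show that in infinite dimension the standard fixed-point iteration can break down, even with injective inputs and an injective starting point.
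\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the problem
\begin{align}\label{eq:problem}
\min_{\X\in\mC} f(\X):=\sum_{i=1}^N w_i\,d^2(\X,\Sig_i).
\end{align}
Here $\mH$ is a real or complex separable Hilbert space, of finite or infinite dimension, and $\mC$ is the cone of positive semidefinite trace-class operators on $\mH$. The inputs $\Sig_1,\ldots,\Sig_N\in\mC$ are not all zero, and the weights $w_i>0$ sum to one. The Bures--Wasserstein metric $d$ is given by
\begin{align*}
d^2(\X,\Sig)&:=\trace(\X)+\trace(\Sig)-2\phi(\X,\Sig),\\
\phi(\X,\Sig)&:=\trace\big((\X^{1/2}\Sig\X^{1/2})^{1/2}\big)=\Vert\Sig^{1/2}\X^{1/2}\Vert_1.
\end{align*}
The symbols $\Vert\cdot\Vert$, $\Vert\cdot\Vert_F$ and $\Vert\cdot\Vert_1$ stand for the operator, Hilbert--Schmidt and trace norms. We write $\A^{\top}$ for the adjoint and $\langle\A,\B\rangle:=\mathrm{Re}\trace(\A^{\top}\B)$. The function $\phi$ is symmetric. We will repeatedly use that the square root is operator monotone and operator concave: for bounded positive semidefinite operators,
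\begin{align}\label{eq:sqrt}
\A\preceq\B~\Longrightarrow~\A^{1/2}\preceq\B^{1/2},
\qquad
\sum_i w_i\A_i^{1/2}\preceq\Big(\sum_i w_i\A_i\Big)^{1/2}.
\end{align}
The infimum in \eqref{eq:problem} is denoted by $f^*$ and the set of minimizers, called barycenters, by $\mX^*$. Two further quantities will appear:
\begin{align}\label{eq:gamma-mu}
\Gam:=\sum_{i=1}^N w_i\Sig_i,
\qquad
\mu:=\sum_{i=1}^N w_i\sqrt{c_i},
\quad\text{where}\quad
c_i:=\max\{c\geq0~|~c\Gam\preceq\Sig_i\}.
\end{align}
Since $\sum_iw_ic_i\leq1$, we have $\mu\in[0,1]$. The case $\mu=0$ is allowed.

Problem \eqref{eq:problem} is the Wasserstein barycenter problem for centered Gaussian measures \cite{agueh2011}. It also defines the Procrustes mean of covariance operators in functional data analysis \cite{masarotto2019}, and it contains several fidelity optimization problems of quantum information \cite{brahmachari2025}. For $n\times n$ matrices it is a semidefinite program, but generic solvers scale poorly \cite{altschuler2021}. The usual method is the fixed-point iteration of \'Alvarez-Esteban et al.\ \cite{alvarez2016},
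\begin{align}\label{eq:classical}
\X\gets\T\X\T,
\qquad
\T=\sum_i w_i\,\X^{-1/2}(\X^{1/2}\Sig_i\X^{1/2})^{1/2}\X^{-1/2},
\end{align}
which is Riemannian gradient descent with unit step \cite{zemel2019}. Suppose all inputs have eigenvalues in $[\alpha,\beta]$ with $\alpha>0$, and let $\kappa=\beta/\alpha$. Chewi et al.\ \cite{chewi2020} proved a linear rate for \eqref{eq:classical} whose constant is exponential in $n$. Altschuler et al.\ \cite{altschuler2021} obtained the dimension-free bound $O(\kappa^{5/2}\log(1/\varepsilon))$ for a shorter step. Afham \cite{afham2026} recently reduced this to $O(\kappa^{3/2}\log(1/\varepsilon))$ by clipping eigenvalues after each unit step. Sra \cite{sra2026} proves linear convergence for a family of generalized barycenters, again by confining the spectra of the iterates to an interval.

All of these rates rely on a positive lower bound on eigenvalues, and two basic settings have none. In the first, every input is singular, as happens when the inputs are observed on different subspaces. For this case Delon, Gozlan and Saint-Dizier \cite{delon2021} obtain convergent subsequences of \eqref{eq:classical}, with limits that may be singular. In the second, $\mH$ is infinite-dimensional, so that the eigenvalues of every input tend to zero. Masarotto, Panaretos and Zemel \cite{masarotto2019} proposed \eqref{eq:classical} in this setting and left its convergence open. Zemel \cite{zemel2023} later showed that the barycenter of injective operators need not be injective. To our knowledge, no iteration has been proved to converge to the barycenter of arbitrary covariance operators, and no iteration bound is known that is free of both the dimension and the condition number.

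We provide both. Our method has no parameters and uses the same transport maps as \eqref{eq:classical}. For all inputs and all $t\geq1$ it satisfies
\begin{align*}
f(\X_t)\leq\Big(1+\frac1t\Big)f^*,
\qquad
f(\X_t)-f^*\leq2(1-\mu)^t\big(f(\X_0)-f^*\big),
\end{align*}
and its iterates approach $\mX^*$ in trace norm. In the well-conditioned setting above $\mu\geq\kappa^{-1/2}$, so the exponent of $\kappa$ drops from $3/2$ to $1/2$.

Our expansion in factors follows Garber's analysis of a Frank-Wolfe-type method over the spectrahedron \cite{garber2026}. He adds a multiple of the identity to the gradient to obtain a positive semidefinite matrix $\widetilde\nabla$, and expands the difference between the iterate and an optimal solution in terms of their factors. If $\D$ is the difference of the factors, the quadratic term $\langle\widetilde\nabla,\D\D^{\top}\rangle$ has a known sign and can be discarded, which removes the need for an eigengap. Our update can be read as shifting the gradient by an operator instead, built from the transport map that takes the iterate to the arithmetic mean $\Gam$. The sign of the same quadratic term then gives an upper model of $f$ in which no spectral constant appears.

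In the language of \cite{bauschke2017,birnbaum2011,lu2018}, this says that $f$ is $1$-smooth and $\mu$-strongly convex relative to $d^2(\cdot,\Gam)$. Our method is the associated Bregman gradient method, and the telescoping argument that yields the rates is the one in those papers. What is new is this reference function and the comparison with it. A different mirror descent for Gaussian barycenters, based on the Kullback--Leibler divergence, appears in \cite{xu2026}.

\subsection{Two properties of the objective}\label{sec:setup}

The next lemma supplies our starting point and controls the mass that a good solution can place where $\Gam$ is small.

\begin{lemma}[mean and compression]\label{lem:basic}
Every $\W\in\mC$ satisfies
\begin{align}\label{eq:mean}
d^2(\W,\Gam)\leq f(\W).
\end{align}
If $\P$ is an orthogonal projection, $\Q:=\I-\P$ and $\tau:=\trace(\Q\W)$, then
\begin{align}\label{eq:compression}
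f(\W)\geq f(\P\W\P)+\tau-2\sqrt{\tau\trace(\Q\Gam)}.
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{eq:sqrt} to the operators $\W^{1/2}\Sig_i\W^{1/2}$ and taking traces gives $\sum_iw_i\phi(\W,\Sig_i)\leq\phi(\W,\Gam)$, which is \eqref{eq:mean}. Next,
\begin{align*}
\phi(\W,\Sig_i)
&\leq\Vert\Sig_i^{1/2}\P\W^{1/2}\Vert_1+\Vert\Sig_i^{1/2}\Q\Vert_F\Vert\Q\W^{1/2}\Vert_F\\
&=\phi(\P\W\P,\Sig_i)+\sqrt{\tau\trace(\Q\Sig_i)}.
\end{align*}
Average over $i$, use concavity of the scalar square root, and substitute $\trace(\W)=\trace(\P\W\P)+\tau$ to get \eqref{eq:compression}.
\end{proof}

Take $\P$ to be the projection onto the closure of the range of $\Gam$. Every input is supported on this subspace, and by \eqref{eq:compression} restricting to it changes neither $f^*$ nor $\mX^*$. We therefore replace $\mH$ by this subspace and assume from now on that $\Gam$ is injective. The individual inputs may still have kernels.

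\subsection{Organization of this paper}
Section \ref{sec:algorithm} describes the method, and Section \ref{sec:implementation} discusses its cost and its use on a finite-dimensional truncation. Section \ref{subsec:need} contains the example on which \eqref{eq:classical} breaks down. The main theorem and its proof occupy Section \ref{sec:analysis}. Two auxiliary lemmas and a tightness example are proved in the appendix.

\section{The Algorithm}\label{sec:algorithm}

The method is stated as Algorithm \ref{alg:main}. Its state is a bounded self-adjoint operator $\bS_t\succeq\I$, which determines the iterate through
\begin{align}\label{eq:iterate}
\X_t:=\bS_t^{-1}\Gam\bS_t^{-1}.
\end{align}
Equivalently $\bS_t\X_t\bS_t=\Gam$, so $\bS_t$ is the optimal transport map from $\X_t$ to $\Gam$. An iteration has three parts.

\medskip
\noindent\textbf{Transport maps:}
For each $i$ we compute the self-adjoint operator $\T_{t,i}$ that solves
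\begin{align}\label{eq:transport}
\X_t^{1/2}\T_{t,i}\X_t^{1/2}=(\X_t^{1/2}\Sig_i\X_t^{1/2})^{1/2},
\end{align}
and we set $\T_t:=\sum_iw_i\T_{t,i}$ and $\nabla_t:=\I-\T_t$. In finite dimension $\nabla_t$ is the Euclidean gradient of $f$ at $\X_t$.

\medskip
\noindent\textbf{Shifted gradient step:}
We define
\begin{align}\label{eq:shift}
\widetilde\nabla_t:=\nabla_t+(\bS_t-\I)=\bS_t-\T_t,
\qquad
\bS_{t+1}:=\I+\widetilde\nabla_t.
\end{align}
Lemma \ref{lem:feasibility} below shows that $\widetilde\nabla_t\succeq0$. The condition $\bS_{t+1}\succeq\I$ is therefore preserved with no projection or step-size restriction.

\medskip
\noindent\textbf{Certificate:}
The quantities already computed give a lower bound on $f^*$, namely
\begin{align}\label{eq:certificate}
L_t:=\trace(\Gam)-\frac{1}{t+1}\Big(\langle\bS_t,\X_t\rangle+\sum_{s=0}^{t-1}\langle\T_s,\X_s\rangle\Big).
\end{align}
It plays no part in the update and may be used as a stopping test.

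\begin{algorithm}[H]
\caption{Parameter-free barycenter method with shifted gradients}\label{alg:main}
\begin{algorithmic}
\STATE $\Gam\gets\sum_iw_i\Sig_i$, \quad $\bS_0\gets\I$, \quad $\X_0\gets\Gam$
\FOR{$t=0,1,\ldots$}
\STATE compute $\T_{t,1},\ldots,\T_{t,N}$ from Eq. \eqref{eq:transport}
\STATE $\T_t\gets\sum_iw_i\T_{t,i}$
\STATE $\bS_{t+1}\gets\I+\bS_t-\T_t$
\STATE $\X_{t+1}\gets\bS_{t+1}^{-1}\Gam\bS_{t+1}^{-1}$
\STATE compute $L_{t+1}$ from Eq. \eqref{eq:certificate}
\ENDFOR
\end{algorithmic}
\end{algorithm}

Transport maps between covariance operators are unbounded in general. The following lemma, proved in Appendix \ref{app:feasibility}, shows that this never happens along the algorithm. Its existence part is a case of a theorem of Pedersen and Takesaki \cite{pedersen1972}.

\begin{lemma}[Algorithm \ref{alg:main} is well defined]\label{lem:feasibility}
For every $t\geq0$ and every $i$, Eq. \eqref{eq:transport} has a unique bounded self-adjoint solution, and
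\begin{align}\label{eq:order}
\T_{t,i}\X_t\T_{t,i}=\Sig_i,
\qquad
\T_{t,i}\succeq\sqrt{c_i}\,\bS_t,
\qquad
\T_t\preceq\bS_t.
\end{align}
Moreover, $\I\preceq\bS_t\preceq(t+1)\I$. If $\mu>0$, then also $\bS_t\preceq\mu^{-1}\I$.
\end{lemma}

\subsection{Implementation details}\label{sec:implementation}

\noindent\textbf{Finite dimension:}
Let $\mH=\reals^n$ and factor each input once as $\Sig_i=\A_i\A_i^{\top}$, where $\A_i\in\reals^{n\times r_i}$ has full column rank. Then
\begin{align*}
\T_{t,i}=\A_i(\A_i^{\top}\X_t\A_i)^{-1/2}\A_i^{\top},
\end{align*}
because this matrix is positive semidefinite and satisfies $\T_{t,i}\X_t\T_{t,i}=\Sig_i$. An iteration costs one $r_i\times r_i$ eigendecomposition per input and $O(n^3+n^2\sum_ir_i)$ further operations. The only work beyond that of \eqref{eq:classical} is the inversion of $\bS_t$, whose condition number is at most $t+1$. The objective value is available as $f(\X_t)=\trace(\X_t)+\trace(\Gam)-2\langle\T_t,\X_t\rangle$.

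\medskip
\noindent\textbf{Infinite dimension:}
One may run the method on the inputs $\P\Sig_i\P$, where $\P$ is a projection of finite rank. Let $\widetilde f$ be the corresponding objective. If $\W=\P\W\P$, then $f(\W)=\widetilde f(\W)+\trace((\I-\P)\Gam)$. In the notation of Lemma \ref{lem:factor} below, every $\W\in\mC$ satisfies
\begin{align*}
d^2(\P\W\P,\P\Sig_i\P)=B_{\P}(\W,\Sig_i)\leq B_{\I}(\W,\Sig_i)=d^2(\W,\Sig_i),
\end{align*}
so $\inf\widetilde f\leq f^*$. By Theorem \ref{thm:main}, the iterates of the truncated run satisfy
\begin{align*}
f(\X_t)\leq\Big(1+\frac1t\Big)f^*+\trace\big((\I-\P)\Gam\big).
\end{align*}
Refining the truncation thus never increases the number of iterations that the bound requires.

\subsection{Why is a new iteration needed?}\label{subsec:need}

We construct two injective inputs and an injective starting point for which \eqref{eq:classical} fails after one step. Let $\e_0,\e_1,\ldots$ be an orthonormal basis of $\mH=\ell^2$ and take weights $1/2$. Let $\E_{\pm}$ act on $\mathrm{span}\{\e_0,\e_1\}$, and for $k\geq1$ let $\A_k$ act on $\mathrm{span}\{\e_k,\e_{k+1}\}$, by the positive definite matrices
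\[
\E_{\pm}=\begin{pmatrix}1&\pm2\\ \pm2&8\end{pmatrix},
\qquad
\A_k=4\cdot8^k\begin{pmatrix}1&-3\\-3&10\end{pmatrix}.
\]
All are extended by zero. For a small $\eta>0$ put
\[
\T_+:=\E_++\sum_{k\text{ odd}}\A_k,
\quad
\T_-:=\E_-+\sum_{k\text{ even}}\A_k,
\quad
\X:=\e_0\e_0^{\top}+\eta\sum_{k\geq1}100^{-k}\e_k\e_k^{\top}.
\]
Each $\T_{\pm}$ is block diagonal, with finite positive definite blocks that together cover all coordinates. Since $\Vert\T_{\pm}\e_k\Vert=O(8^k)$, the operators $\Z_{\pm}:=\T_{\pm}\X^{1/2}$ are Hilbert--Schmidt. The inputs $\Sig_{\pm}:=\Z_{\pm}\Z_{\pm}^{\top}$ therefore belong to $\mC$ and are injective.

Block by block we have $(\X^{1/2}\T_{\pm}\X^{1/2})^2=\X^{1/2}\Sig_{\pm}\X^{1/2}$. Hence $\T_{\pm}$ are the transport maps in \eqref{eq:classical}, and the next iterate is
\[
\X'=\tfrac14(\Z_++\Z_-)(\Z_++\Z_-)^{\top}.
\]
Now let $\u:=\sum_{k\geq1}2^{-k}\e_k$. Then
\[
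(\E_++\E_-)\u=8\e_1,
\qquad
\A_k\u=-2\cdot4^k\e_k+2\cdot4^{k+1}\e_{k+1}.
\]
These terms cancel in every coordinate, so $\u$ is orthogonal to $(\T_++\T_-)\e_k$ for all $k$. It follows that $\X'\u=\mathbf{0}$. Thus $\X'$ is not injective, and the formula \eqref{eq:classical} cannot be applied to it.

Reading the inverses in \eqref{eq:classical} as pseudoinverses does not help, because all later iterates then vanish on $\u$ as well. To see that they stay far from optimal, let $\W\u=\mathbf{0}$ and let $\P$ project onto $\u^{\perp}$. Then
\[
2\phi(\W,\Sig_{\pm})=2\Vert\Sig_{\pm}^{1/2}\P\W^{1/2}\Vert_1\leq\trace(\P\Sig_{\pm})+\trace(\W).
\]
Since $\Z_{\pm}\e_0=\e_0\pm2\e_1$, we have $\Gam\succeq\e_0\e_0^{\top}+4\e_1\e_1^{\top}$, and therefore
\[
f(\W)\geq\frac{\u^{\top}\Gam\u}{\Vert\u\Vert^2}\geq\frac{4\cdot(1/4)}{1/3}=3.
\]
On the other hand, $\trace(\Sig_{\pm})=5+O(\eta)$ and $\phi(4\e_1\e_1^{\top},\Sig_{\pm})\geq4$, which gives $f^*\leq1+O(\eta)$. For small $\eta$, every iterate from $\X'$ on has value at least $2f^*$.

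The example uses a specially chosen starting point. It does not decide whether \eqref{eq:classical} converges when started from $\Gam$, or when it is continued from a non-injective iterate by some other rule.

\section{Convergence Rate Analysis}\label{sec:analysis}

We write $h_t:=f(\X_t)-f^*$ for $t\geq0$.

\begin{theorem}\label{thm:main}
For arbitrary inputs, the values $f(\X_t)$ generated by Algorithm \ref{alg:main} are nonincreasing, and for every $t\geq1$,
\begin{align}\label{eq:sublinear}
L_t\leq f^*\leq f(\X_t)\leq\Big(1+\frac1t\Big)L_t.
\end{align}
The set $\mX^*$ is nonempty and the trace-norm distance from $\X_t$ to $\mX^*$ tends to zero. If some input is injective, the barycenter $\X^*$ is unique and $\Vert\X_t-\X^*\Vert_1\to0$. If $\mu>0$, then the barycenter is unique and, for every $t\geq1$,
\begin{align}\label{eq:linear}
h_t\leq2(1-\mu)^th_0,
\qquad
d^2(\X_t,\X^*)\leq(1-\mu)^td^2(\X_0,\X^*).
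\end{align}
\end{theorem}

The bound \eqref{eq:sublinear} does not involve the dimension, the number of inputs, the weights or any eigenvalue. To compare \eqref{eq:linear} with earlier work, note that for matrices $c_i\geq\lambda_{\min}(\Sig_i)/\lambda_{\max}(\Gam)$. Hence
\begin{align*}
\frac1\mu\leq\sqrt{\kappa'},
\qquad
\kappa':=\frac{\lambda_{\max}(\Gam)}{\big(\sum_iw_i\sqrt{\lambda_{\min}(\Sig_i)}\big)^2}\leq\kappa.
\end{align*}
This $\kappa'$ is the refined condition number in the bound $O(\kappa'^{3/2}\log(1/\varepsilon))$ of \cite{afham2026}, so the improvement holds instance by instance. Unlike $\kappa'$, the constant $\mu$ is unchanged when all inputs undergo the same invertible congruence. It can also be positive in infinite dimension, where it suffices that one input dominates a positive multiple of each of the others.

\begin{remark}
The order $1/t$ in \eqref{eq:sublinear} is exact for Algorithm \ref{alg:main}, already for two $2\times2$ inputs; see Appendix \ref{app:tight}. We make no claim of optimality among all first-order methods. The bounds are worst-case statements in exact arithmetic, and \eqref{eq:classical} can be faster on easy instances. For example, it solves the scalar problem in one step.
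\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
The argument has four ingredients.
\begin{itemize}
\item
Lemma \ref{lem:factor} expresses the linearization error of $d^2(\cdot,\Sig)$ as a quadratic term in a difference of factors.
\item
Lemma \ref{lem:model} is the main step. It uses the sign of this term to bound $f$ from above and below by explicit models.
\item
Lemma \ref{lem:step} shows that $\X_{t+1}$ minimizes the upper model, and gives an inequality that telescopes.
\item
Lemma \ref{lem:compact} converts convergence of values into convergence of iterates.
\end{itemize}
For $\X,\W\in\mC$ and a bounded operator $\T\succeq0$, define
\begin{align}\label{eq:B-def}
B_{\T}(\W,\X):=\langle\T,\X+\W\rangle-2\phi(\W,\T\X\T).
\end{align}
In particular, $B_{\I}=d^2$. For $\T=\I$ the next lemma is the familiar Procrustes formula for $d$; see \cite{bhatia2019,uhlmann1976}.

\begin{lemma}[factor form of the error]\label{lem:factor}
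For an operator $\R$ with $\Vert\R\Vert\leq1$, let
\begin{align*}
\D_{\R}:=\X^{1/2}-\W^{1/2}\R,
\qquad
\Del_{\R}:=\D_{\R}\D_{\R}^{\top}+\W^{1/2}(\I-\R\R^{\top})\W^{1/2}\succeq0.
\end{align*}
Then, for every bounded $\T\succeq0$,
\begin{align}\label{eq:factor}
B_{\T}(\W,\X)=\min_{\Vert\R\Vert\leq1}\langle\T,\Del_{\R}\rangle.
\end{align}
Consequently $B_{\T}\geq0$ and $B_{\T}(\X,\X)=0$. Also, $c\T\preceq\T'$ with $c\geq0$ implies $cB_{\T}\leq B_{\T'}$.
\end{lemma}

\begin{proof}
Expanding the product,
\begin{align*}
\Del_{\R}=\X+\W-\W^{1/2}\R\X^{1/2}-\X^{1/2}\R^{\top}\W^{1/2}.
\end{align*}
With $\K:=\X^{1/2}\T\W^{1/2}$, which is trace class, this gives
\begin{align*}
\langle\T,\Del_{\R}\rangle=\langle\T,\X+\W\rangle-2\,\mathrm{Re}\trace(\K\R).
\end{align*}
By the polar decomposition, the maximum of $\mathrm{Re}\trace(\K\R)$ over $\Vert\R\Vert\leq1$ is attained and equals $\Vert\K\Vert_1$. Since $\K^{\top}\K=\W^{1/2}(\T\X\T)\W^{1/2}$, we have $\Vert\K\Vert_1=\phi(\W,\T\X\T)$, and \eqref{eq:factor} follows. The remaining claims hold because $\Del_{\R}$ is positive semidefinite, does not depend on $\T$, and vanishes when $\W=\X$ and $\R=\I$.
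\end{proof}

For $\W\in\mC$ we now set
\begin{align}
\ell_t(\W)&:=\trace(\Gam)-\langle\T_t,\X_t\rangle+\langle\nabla_t,\W\rangle,\label{eq:ell}\\
\mB_t(\W)&:=B_{\bS_t}(\W,\X_t)=\langle\bS_t,\X_t+\W\rangle-2\phi(\W,\Gam),\label{eq:Bt}
\end{align}
where the last equality uses $\bS_t\X_t\bS_t=\Gam$. Since $\bS_t\succeq\I=\bS_0$, Lemma \ref{lem:factor} gives
\begin{align}\label{eq:Bt-facts}
\mB_t(\W)\geq d^2(\W,\X_t),
\qquad
\mB_t(\X_t)=0,
\qquad
\mB_0(\W)=d^2(\W,\Gam).
\end{align}

\begin{lemma}[two-sided model]\label{lem:model}
For every $t\geq0$ and $\W\in\mC$,
\begin{align}\label{eq:model}
\ell_t(\W)+\mu\,\mB_t(\W)\leq f(\W)\leq\ell_t(\W)+\mB_t(\W).
\end{align}
In particular, $\ell_t(\X_t)=f(\X_t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:order} we have $\Sig_i=\T_{t,i}\X_t\T_{t,i}$, so \eqref{eq:B-def} reads
\begin{align*}
2\phi(\W,\Sig_i)=\langle\T_{t,i},\X_t+\W\rangle-B_{\T_{t,i}}(\W,\X_t).
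\end{align*}
Substituting into the definition of $f$ yields the identity
\begin{align}\label{eq:exact}
f(\W)=\ell_t(\W)+\sum_iw_iB_{\T_{t,i}}(\W,\X_t).
\end{align}
Since $\T_{t,i}\succeq\sqrt{c_i}\,\bS_t$, Lemma \ref{lem:factor} shows that the sum is at least $\mu\,\mB_t(\W)$. This is the lower bound.

For the upper bound, let $\R$ attain the minimum in \eqref{eq:factor} for $B_{\bS_t}(\W,\X_t)$. We use this single $\R$ for all $N$ terms of the sum:
\begin{align*}
\sum_iw_iB_{\T_{t,i}}(\W,\X_t)
\leq\langle\T_t,\Del_{\R}\rangle
=\mB_t(\W)-\langle\widetilde\nabla_t,\Del_{\R}\rangle
\leq\mB_t(\W).
\end{align*}
The last step holds because $\widetilde\nabla_t\succeq0$ and $\Del_{\R}\succeq0$. It is the counterpart of the step in \cite{garber2026} described in the introduction.
\end{proof}

\begin{lemma}[progress in one iteration]\label{lem:step}
Let
\begin{align*}
m_t:=\trace(\Gam)-\langle\T_t,\X_t\rangle+\langle\bS_t,\X_t\rangle-\langle\bS_{t+1},\X_{t+1}\rangle.
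\end{align*}
Then $f(\X_{t+1})\leq m_t$, and for every $\W\in\mC$,
\begin{align}\label{eq:three-point}
m_t+\mB_{t+1}(\W)=\ell_t(\W)+\mB_t(\W).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $\nabla_t+\bS_t=\bS_{t+1}$. Adding \eqref{eq:ell} and \eqref{eq:Bt} therefore gives
\begin{align*}
\ell_t(\W)+\mB_t(\W)
=\trace(\Gam)+\langle\bS_t-\T_t,\X_t\rangle+\langle\bS_{t+1},\W\rangle-2\phi(\W,\Gam).
\end{align*}
By \eqref{eq:Bt} at time $t+1$, the last two terms sum to $\mB_{t+1}(\W)-\langle\bS_{t+1},\X_{t+1}\rangle$. This proves \eqref{eq:three-point}. Taking $\W=\X_{t+1}$ in \eqref{eq:three-point} and in the upper bound of \eqref{eq:model} gives $f(\X_{t+1})\leq m_t$.
\end{proof}

Existence and uniqueness in the following lemma are known \cite{masarotto2019}. Appendix \ref{app:compact} contains a short proof of all its claims.

\begin{lemma}[minimizing sequences]\label{lem:compact}
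If $(\W_t)\subset\mC$ has bounded traces and $f(\W_t)\to f^*$, then $(\W_t)$ is relatively compact in trace norm and all its limit points are barycenters. If some input is injective, there is at most one barycenter.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $\W=\X_t$ in Lemma \ref{lem:step} gives $f(\X_{t+1})\leq m_t\leq f(\X_t)$, so the values are nonincreasing. Since $\langle\bS_0,\X_0\rangle=\trace(\Gam)$, the definition \eqref{eq:certificate} is equivalent to $\sum_{s=0}^{t-1}m_s=(t+1)L_t$. Hence
\begin{align*}
tf(\X_t)\leq\sum_{s=0}^{t-1}f(\X_{s+1})\leq(t+1)L_t.
\end{align*}
On the other hand, summing \eqref{eq:three-point} over $s<t$ gives, for every $\W\in\mC$,
\begin{align*}
(t+1)L_t
=\sum_{s=0}^{t-1}\ell_s(\W)+\mB_0(\W)-\mB_t(\W)
\leq tf(\W)+d^2(\W,\Gam)
\leq(t+1)f(\W).
\end{align*}
Here we used \eqref{eq:model}, \eqref{eq:Bt-facts} and \eqref{eq:mean}. Thus $L_t\leq f^*$, and \eqref{eq:sublinear} is proved.

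Because $\Vert\bS_t^{-1}\Vert\leq1$, we have $\trace(\X_t)\leq\trace(\Gam)$. Lemma \ref{lem:compact} now gives the claims on existence, uniqueness and convergence in trace norm.

Assume from here on that $\mu>0$. Then some $c_i$ is positive, so $\Sig_i$ is injective and $\X_t$ converges to the unique barycenter $\X^*$. Put $q:=1-\mu$. Lemma \ref{lem:step} with $\W=\X^*$ and the lower bound in \eqref{eq:model} give
\begin{align}\label{eq:contraction}
h_{t+1}+\mB_{t+1}(\X^*)\leq q\,\mB_t(\X^*).
\end{align}
Together with \eqref{eq:Bt-facts}, this proves the second inequality in \eqref{eq:linear}. If $q=0$ it also proves the first, so let $q>0$.

We next show that
\begin{align}\label{eq:growth}
\mu\,d^2(\X_0,\X^*)\leq h_0.
\end{align}
For every $s$, the lower bound in \eqref{eq:model} at $\W=\X_0$ and \eqref{eq:Bt-facts} imply
\begin{align*}
h_0\geq\langle\nabla_s,\X_0-\X^*\rangle+\langle\nabla_s,\X^*-\X_s\rangle+\mu\,d^2(\X_0,\X_s).
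\end{align*}
Average over $s<t$ and let $t\to\infty$. Recall that $\nabla_s=\bS_{s+1}-\bS_s$ and that $\I\preceq\bS_s\preceq\mu^{-1}\I$. The first term averages to $t^{-1}\langle\bS_t-\I,\X_0-\X^*\rangle$, which tends to zero. The second is at most $\mu^{-1}\Vert\X^*-\X_s\Vert_1$ in absolute value, so its average also tends to zero. The third converges to $\mu\,d^2(\X_0,\X^*)$. This proves \eqref{eq:growth}.

Finally, divide \eqref{eq:contraction} at time $s$ by $q^{s+1}$ and sum over $s<t$. Since $h_s$ is nonincreasing,
\begin{align*}
h_t\,\frac{q^{-t}-1}{\mu}
=h_t\sum_{s=1}^tq^{-s}
\leq\mB_0(\X^*)
=d^2(\X_0,\X^*)
\leq\frac{h_0}{\mu}.
\end{align*}
Therefore $q^{-t}h_t\leq h_0+h_t\leq2h_0$, which is the first inequality in \eqref{eq:linear}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:feasibility}}\label{app:feasibility}

\begin{proof}[Proof of Lemma \ref{lem:feasibility}]
We use induction on $t$, starting from $\bS_0=\I$. Suppose $\bS_t$ is bounded, self-adjoint and satisfies $\bS_t\succeq\I$. Then $\X_t\in\mC$ is injective, so $\Y:=\X_t^{1/2}$ is injective and has dense range. Put $\M_i:=(\Y\Sig_i\Y)^{1/2}$. Since
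\begin{align*}
(\Y\bS_t\Y)^2=\Y\bS_t\X_t\bS_t\Y=\Y\Gam\Y,
\end{align*}
we have $(\Y\Gam\Y)^{1/2}=\Y\bS_t\Y$. The two parts of \eqref{eq:sqrt} then give
\begin{align}\label{eq:M-order}
\M_i\succeq\sqrt{c_i}\,\Y\bS_t\Y,
\qquad
\sum_iw_i\M_i\preceq\Y\bS_t\Y.
\end{align}
In particular, $0\leq\v^{\top}\M_i\v\leq w_i^{-1}\Vert\bS_t\Vert\,\Vert\Y\v\Vert^2$ for all $\v\in\mH$. The form $(\Y\v,\Y\v')\mapsto\v^{\top}\M_i\v'$ is thus well defined, nonnegative and bounded on the range of $\Y$. By density it is represented by a unique bounded self-adjoint operator $\T_{t,i}$, and this is the solution of \eqref{eq:transport}.

Density also turns \eqref{eq:M-order} into the two inequalities in \eqref{eq:order}, and it turns the identity $\Y\T_{t,i}\X_t\T_{t,i}\Y=\M_i^2=\Y\Sig_i\Y$ into $\T_{t,i}\X_t\T_{t,i}=\Sig_i$. Hence $\mu\bS_t\preceq\T_t\preceq\bS_t$, and by \eqref{eq:shift},
\begin{align*}
\I\preceq\bS_{t+1}\preceq\I+(1-\mu)\bS_t.
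\end{align*}
This completes the induction and yields both upper bounds on $\bS_t$.
\end{proof}

\section{Proof of Lemma \ref{lem:compact}}\label{app:compact}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Suppose $\trace(\W_t)\leq C$ for all $t$. Given $\eta>0$, choose a finite-rank projection $\P$ such that $\Q:=\I-\P$ satisfies $\trace(\Q\Gam)\leq\eta$, and put $\tau_t:=\trace(\Q\W_t)$. By \eqref{eq:compression},
\begin{align*}
\tau_t-2\sqrt{\tau_t\eta}\leq f(\W_t)-f^*\to0,
\end{align*}
so $\limsup_t\tau_t\leq4\eta$. Also,
\begin{align*}
\Vert\W_t-\P\W_t\P\Vert_1\leq\Vert\Q\W_t\Vert_1+\Vert\P\W_t\Q\Vert_1\leq2\sqrt{C\tau_t}.
\end{align*}
Thus all but finitely many $\W_t$ lie within $5\sqrt{C\eta}$ of a bounded subset of a finite-dimensional space. As $\eta$ is arbitrary, the sequence is totally bounded, hence relatively compact in the complete space $(\mC,\Vert\cdot\Vert_1)$.

The Powers--St{\o}rmer inequality \cite{powers1970} states that $\Vert\W^{1/2}-\W'^{1/2}\Vert_F^2\leq\Vert\W-\W'\Vert_1$ for $\W,\W'\in\mC$. It implies
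\begin{align*}
|\phi(\W,\Sig)-\phi(\W',\Sig)|\leq\sqrt{\trace(\Sig)\,\Vert\W-\W'\Vert_1}.
\end{align*}
So $d^2(\cdot,\Sig)$ and $f$ are continuous in trace norm, and every limit point is a barycenter.

For uniqueness, let $\W,\W'\in\mX^*$ and let $\Sig_j$ be injective. By \eqref{eq:sqrt} each $\phi(\cdot,\Sig_i)$ is concave, and optimality forces equality in the concavity inequality at the midpoint of $\W$ and $\W'$. For $\A:=\Sig_j^{1/2}\W\Sig_j^{1/2}$ and $\B:=\Sig_j^{1/2}\W'\Sig_j^{1/2}$, the two sides of
\begin{align*}
\tfrac12\big(\A^{1/2}+\B^{1/2}\big)\preceq\big(\tfrac12(\A+\B)\big)^{1/2}
\end{align*}
therefore have the same finite trace, and so they coincide. Squaring gives $(\A^{1/2}-\B^{1/2})^2=0$. Thus $\A=\B$, and $\W=\W'$ because $\Sig_j$ is injective.
\end{proof}

\section{Tightness of the sublinear rate}\label{app:tight}

Fix $t\geq1$ and let $\delta:=1/(2t+2)$ and $r:=1-\delta$. In $\reals^2$ take $\Sig_{\pm}:=\v_{\pm}\v_{\pm}^{\top}$ with $\v_{\pm}:=(1,\pm\sqrt r)^{\top}$ and equal weights, so that $\Gam=\diag(1,r)$. For $\X=\diag(x,y)$ and $p:=\sqrt{x+ry}$ we have $\phi(\X,\Sig_{\pm})=p$, and hence
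\begin{align*}
f(\X)=x+y+1+r-2p=(p-1)^2+r+\delta y.
\end{align*}
In particular, $f^*\leq f(\diag(1,0))=r$. When $\X\succ0$, the transport maps are $\Sig_{\pm}/p$ and their average is $\Gam/p$. Algorithm \ref{alg:main} therefore produces diagonal matrices $\bS_s=\diag(a_s,b_s)$, with $a_0=b_0=1$ and
\begin{align*}
a_{s+1}=a_s+1-\frac1{p_s},
\qquad
b_{s+1}=b_s+1-\frac r{p_s},
\qquad
p_s^2=\frac1{a_s^2}+\frac{r^2}{b_s^2}.
\end{align*}
It follows that $b_s=ra_s+(s+1)\delta\geq ra_s$, so $p_s\leq\sqrt2/a_s$ and $a_{s+1}\leq1+(1-1/\sqrt2)a_s$. By induction $a_s\leq\sqrt2$, which gives $b_t\leq\sqrt2+1/2<2$. The second diagonal entry of $\X_t$ is $r/b_t^2$, and we conclude that
\begin{align*}
f(\X_t)\geq r+\frac{\delta r}{4}\geq\Big(1+\frac1{8(t+1)}\Big)f^*.
\end{align*}

\end{document}
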